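\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\LL}{\mathcal L}
\newcommand{\CA}{\mathcal A}
\newcommand{\FN}{F_{N}}
\newcommand{\Fbar}{\overline F_{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Laminations for free groups:\\
A short proof of the equivalence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper returns to the first of the three articles in which
Coulbois, Hilion and Lustig developed the theory of laminations for the
free group $\FN$. In that article \cite{chl1} a lamination appears in
three forms. An {\em algebraic lamination} is a set of pairs of
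boundary points, a {\em symbolic lamination} is a set of biinfinite
words, and a {\em laminary language} is a set of finite words. We give
a short, self-contained proof of their main theorem, which identifies
the corresponding spaces $\Lambda^2(\FN)$, $\Lambda_\CA$ and
$\Lambda_\LL(\CA)$.

\begin{thm}[{\cite[Theorem 1.1]{chl1}}]
\label{thm:main}
Let $N\geq 2$ and fix a basis $\CA$ of $\FN$. Reading the word along
each leaf, and then passing to finite subwords, defines bijections
\[
\Lambda^{2}(\FN) \longrightarrow \Lambda_{\CA} \longrightarrow
\Lambda_{\LL}(\CA).
\]
These maps and their inverses are continuous, preserve inclusion, and
commute with the actions of $\Out(\FN)$.
\end{thm}

The delicate point is equivariance: because of cancellation, an
automorphism $\alpha$ does not send subwords to subwords. We avoid this
difficulty by replacing a set of words $S=S\inv$ with the set of pairs
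\[
E(S)=\{(g,h)\in\FN\times\FN \mid g\inv h\in S\}.
\]
This uses only the group law, so $\alpha(E(S))=E(\alpha(S))$. We prove
one formula (Proposition~\ref{prop:closure}) for the limit points at
infinity of an invariant set of pairs. Applied to $E(S)$, it shows that
these limit points form the lamination generated by $S$, and
equivariance follows in one line. Applied also to an algebraic
lamination, it gives the first bijection. The lemma behind the formula
shows that this bijection is an isometry.

In \cite{chl1} these three matters are treated separately. The
bijection comes from a comparison of two orbit spaces and of their
closed sets. The comparison of the metrics is only indicated. The
action on languages, its composition law and its compatibility with the
boundary action are each obtained from Cooper's cancellation bound
\cite{cooper}, by trimming words at both ends. The proof below needs no
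orbit spaces, no cancellation bounds and no trimming, and the
composition law requires no verification. The only fact about
automorphisms that we use is that they extend continuously to the
boundary. This qualitative form of bounded cancellation is already
needed to state the theorem, and we prove it in a few lines
(Lemma~\ref{lem:extension}).

\smallskip

We also shorten the proof of the second theorem of \cite{chl1}.

\begin{thm}[{\cite[Theorem 1.2]{chl1}}]
\label{thm:rational}
Every minimal lamination is a limit of rational laminations, but some
elements of $\Lambda^2(\FN)$ are not such limits.
\end{thm}

Here compactness replaces the bounded gap property. The argument
includes orientable laminations, a case left to the reader in
\cite{chl1}.

\smallskip

The ingredients have several precedents. Mitra \cite{mitra} defined
ending laminations by taking limits at infinity of invariant families
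of segments, and we borrow this idea. A related construction, with axes
in place of segments, gives the dual lamination of an $\mathbb R$-tree,
which also has a description by subwords; see \cite{chl2} and
\cite[\S3]{dkt}. The sets $B(u,v)$ of \S\ref{sec:pairs} are the
cylinders used for currents \cite{kap1}, enlarged to contain finite
segments. Proposition~\ref{prop:language} is the usual dictionary of
symbolic dynamics \cite[\S1.3]{lm}, and Lemma~\ref{lem:extension} is
proved by the classical argument for the quasi-isometry invariance of
ends \cite[Chapter I.8]{bh}. Our contribution is the reduction of
Theorem~\ref{thm:main} to a formula that treats segments and lines
together. The later accounts known to us, such as \cite[\S3]{kl} and
\cite[\S5]{kap2}, refer to \cite{chl1} for this material.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Algebraic laminations}
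\label{sec:algebraic}

We identify $\FN$ with the set of finite reduced words in
$\CA^{\pm1}$, and its boundary $\partial\FN$ with the set of
right-infinite reduced words. For $P\in\Fbar=\FN\cup\partial\FN$, let
$P_n$ be the prefix of $P$ of length $n$, or $P$ itself if $P$ is
shorter. With the metric
\[
d(P,Q)=\inf\{e^{-n}\mid n\geq 0,\ P_n=Q_n\}
\]
the space $\Fbar$ is compact, $\FN$ is dense in it, and left
multiplications are homeomorphisms. We give $\Fbar\times\Fbar$ the
maximum metric, and put
\[
\partial^2\FN=\{(X,Y)\in\partial\FN\times\partial\FN\mid X\neq Y\}.
\]
A set $E\subset\Fbar\times\Fbar$ is called {\em invariant} if it is
preserved by the diagonal action of $\FN$ and by the flip
$(P,Q)\mapsto(Q,P)$. Its {\em limit set}
\[
E_\infty=\overline E\cap\partial^2\FN
\]
is then invariant, and closed in $\partial^2\FN$.

\begin{defn}
The {\em algebraic laminations} are the non-empty closed invariant
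subsets $L^2$ of $\partial^2\FN$. They form the set $\Lambda^2(\FN)$.
The elements of $L^2$ are its {\em leaves}.
\end{defn}

The points of $\Fbar$ are the vertices and the ends of the Cayley tree,
in which the edge from $g$ to $gx$ has label $x\in\CA^{\pm1}$. We write
$[P,Q]$ for the oriented geodesic from $P$ to $Q$. Its label is a
reduced word, which we take to be empty if $P=Q$. For $g,h\in\FN$ the
label of $[g,h]$ is $g\inv h$. Thus two finite geodesics are translates
of each other exactly when they have the same label.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Symbolic laminations}
\label{sec:symbolic}

Let $\Sigma_\CA$ be the set of reduced words $Z=(z_i)_{i\in\Z}$ in
$\CA^{\pm1}$, with the product topology. The {\em shift} sends $Z$ to
$(z_{i+1})_{i\in\Z}$, and the {\em inverse} of $Z$ is
$(z_{1-i}\inv)_{i\in\Z}$. We write $Z_{(n)}=z_{1-n}\ldots z_n$ for the
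central subword of length $2n$. A set of finite or biinfinite words is
{\em symmetric} if it is closed under inversion.

\begin{defn}
The {\em symbolic laminations} are the non-empty closed subsets $L$ of
$\Sigma_\CA$ that are symmetric and shift-invariant. They form the set
$\Lambda_\CA$.
\end{defn}

Let $X=x_1x_2\ldots$ and $Y=y_1y_2\ldots$ be distinct boundary points,
and let $k$ be the length of their longest common prefix. The label of
$[X,Y]$ is
\[
\rho(X,Y)=\ldots x_{k+2}\inv x_{k+1}\inv\cdot y_{k+1}y_{k+2}\ldots,
\]
which we index so that $y_{k+1}$ is in position $1$. In other words,
\begin{equation}
\label{eq:central}
\rho(X,Y)_{(n-k)}=X_n\inv Y_n\qquad\text{for all }n>k.
\end{equation}
The map $\rho:\partial^2\FN\to\Sigma_\CA$ is onto, since
$Z=\rho(z_0\inv z_{-1}\inv\ldots,\ z_1z_2\ldots)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Laminary languages}
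\label{sec:languages}

\begin{defn}
A non-empty symmetric set $\LL\subset\FN$ is a {\em laminary language}
if, together with any word $w$, it contains all subwords of $w$ and
some reduced word $xwy$ with $x,y\in\CA^{\pm1}$. These languages form
the set $\Lambda_\LL(\CA)$.
\end{defn}

For any set $S$ of reduced words, let $\LL(S)$ be the set of their
finite subwords. For a symmetric set $S\subset\FN$ put
\[
L(S)=\{Z\in\Sigma_\CA\mid
\text{every finite subword of $Z$ lies in }\LL(S)\}.
\]
This set is closed, symmetric and shift-invariant, and
$L(S)=L(\LL(S))$.

\begin{prop}
\label{prop:language}
The maps $L\mapsto\LL(L)$ and $\LL\mapsto L(\LL)$ are mutually inverse,
inclusion preserving bijections between $\Lambda_\CA$ and
$\Lambda_\LL(\CA)$.
\end{prop}

\begin{proof}
Let $L\in\Lambda_\CA$. Clearly $\LL(L)$ is laminary and
$L\subset L(\LL(L))$. If $Z\in L(\LL(L))$, then by shift-invariance
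each $Z_{(n)}$ is a central subword of an element of $L$. As $L$ is
closed, $Z\in L$.

Let $\LL\in\Lambda_\LL(\CA)$. Extending a word $w\in\LL$ repeatedly on
both sides within $\LL$ produces an element of $L(\LL)$ that contains
$w$. So $L(\LL)$ is non-empty and $\LL\subset\LL(L(\LL))$. The opposite
inclusion holds because $\LL$ is closed under taking subwords. Both
maps preserve inclusion by definition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Invariant sets of pairs}
\label{sec:pairs}

For an invariant set $E\subset\Fbar\times\Fbar$, let $\LL(E)$ be the
set of finite subwords of the labels of the geodesics $[P,Q]$ with
$(P,Q)\in E$. It is symmetric and closed under taking subwords. For
words $u,v\in\FN$ of the same length $n\geq1$, put
\[
B(u,v)=\{(P,Q)\in\Fbar\times\Fbar\mid P_n=u,\ Q_n=v\}.
\]
This is the closed ball of radius $e^{-n}$ about any of its points.

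\begin{lem}
\label{lem:ball}
Let $u\neq v$ be words of the same length. An invariant set $E$ meets
$B(u,v)$ if and only if $u\inv v\in\LL(E)$.
\end{lem}

\begin{proof}
Neither of $u,v$ is a prefix of the other, so $[u,v]$ begins by moving
towards $1$ and ends by moving away from $1$. Prolonging it as a
geodesic therefore amounts to appending letters to $u$ and to $v$.
Hence $(P,Q)\in B(u,v)$ if and only if $[u,v]$ is an oriented subpath
of $[P,Q]$. The lemma follows, because $E$ is invariant and the
translates of $[u,v]$ are exactly the geodesics with label $u\inv v$.
\end{proof}

\begin{prop}
\label{prop:closure}
Every invariant set $E\subset\Fbar\times\Fbar$ satisfies
\[
E_\infty=\rho\inv\bigl(L(\LL(E))\bigr).
\]
\end{prop}

\begin{proof}
A point $(X,Y)\in\partial^2\FN$ lies in $\overline E$ if and only if
$E$ meets $B(X_n,Y_n)$ for all large $n$. By Lemma~\ref{lem:ball} this
means that $X_n\inv Y_n\in\LL(E)$ for all large $n$. By
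\eqref{eq:central} this in turn means that every finite subword of
$\rho(X,Y)$ lies in $\LL(E)$.
\end{proof}

If $S\subset\FN$ is symmetric, then
$E(S)=\{(g,h)\in\FN\times\FN\mid g\inv h\in S\}$ is invariant, and the
labels of its geodesics are the elements of $S$. In this case the
formula reads
\begin{equation}
\label{eq:words}
E(S)_\infty=\rho\inv(L(S)).
\end{equation}

\begin{prop}
\label{prop:bijection}
The maps $L^2\mapsto\rho(L^2)$ and $L\mapsto\rho\inv(L)$ are mutually
inverse, inclusion preserving bijections between $\Lambda^2(\FN)$ and
$\Lambda_\CA$.
\end{prop}

\begin{proof}
For $L\in\Lambda_\CA$, Proposition~\ref{prop:language} and
\eqref{eq:words} give $\rho\inv(L)=E(\LL(L))_\infty$, which is closed
and invariant. Since $\rho$ is onto, this set is non-empty and has
image $L$. Every $L^2\in\Lambda^2(\FN)$ arises in this way: by
Proposition~\ref{prop:closure} we have $L^2=(L^2)_\infty=\rho\inv(L)$
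for $L=L(\LL(L^2))$, and $L$ is non-empty because $L^2$ is. Finally,
taking images or preimages preserves inclusion.
\end{proof}

Note that $\LL(\rho(L^2))=\LL(L^2)$ by definition. So the composite of
our two bijections is $L^2\mapsto\LL(L^2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Metrics and topology}
\label{sec:topology}

Write $\LL_m$ for the set of words of length at most $m$ in $\LL$. We
define metrics on $\Sigma_\CA$ and on $\Lambda_\LL(\CA)$ by
\begin{align*}
d(Z,Z')&=\inf\{e^{-n}\mid n\geq0,\ Z_{(n)}=Z'_{(n)}\},\\
d(\LL,\LL')&=\inf\{e^{-n}\mid n\geq0,\ \LL_{2n}=\LL'_{2n}\}.
\end{align*}
(The metrics of \cite[\S6]{chl1} use length $2n+1$, and differ from
these by a factor of at most $e$.) The spaces $\Lambda^2(\FN)$ and
$\Lambda_\CA$ carry the Hausdorff metrics that come from
$\partial^2\FN$ and $\Sigma_\CA$.

\begin{prop}
\label{prop:isometry}
The bijections $\Lambda^2(\FN)\to\Lambda_\CA\to\Lambda_\LL(\CA)$ are
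isometries.
\end{prop}

\begin{proof}
All distances lie in $\{0,1,e^{-1},e^{-2},\ldots\}$. Fix $n\geq1$. In
both $\partial^2\FN$ and $\Sigma_\CA$ the closed balls of radius
$e^{-n}$ form a partition, and two laminations are at distance at most
$e^{-n}$ exactly when they meet the same balls. So it suffices to show,
for a lamination with language $\LL$, that the set of balls it meets
and the set $\LL_{2n}$ determine each other. Observe that $\LL_{2n}$ is
determined by its words of length exactly $2n$, as $\LL$ is laminary.

In $\Sigma_\CA$ the balls are the sets $\{Z\mid Z_{(n)}=w\}$ with
$|w|=2n$. By shift-invariance, the lamination meets such a ball if and
only if $w\in\LL$.

In $\partial^2\FN$ the balls are the traces of the sets $B(u,v)$ with
$|u|=|v|=n$. If $u\neq v$, the lamination meets $B(u,v)$ if and only if
$u\inv v\in\LL$, by Lemma~\ref{lem:ball}. These words $u\inv v$ have
length at most $2n$ and include every reduced word of length $2n$. The
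remaining balls $B(u,u)$ are met by every lamination. Indeed, take a
leaf $(X,Y)$. At most three of the $2N\geq4$ letters $c$ cause
cancellation in $ucX$ or $ucY$, and any other letter gives a leaf
$(ucX,ucY)\in B(u,u)$.
\end{proof}

Thus, in each of the three spaces, a sequence converges to a given
limit exactly when, for every $m$, its sets $\LL_m$ eventually equal
that of the limit. This is the topology described in
\cite[Remark~6.3]{chl1}. It is compact: $\Lambda_\LL(\CA)$ is the
subspace of the product $\{0,1\}^{\FN}$ cut out by $1\in\LL$ and by one
condition for each word $w$, and each condition involves only finitely
many coordinates.

\smallskip

We can now treat Theorem~\ref{thm:rational}, which is not used later. A
lamination is {\em minimal} if it contains no other lamination. It is
{\em rational} if it is a finite union of orbits, under $\FN$ and the
flip, of pairs $(w\inv w\inv\ldots,\ ww\ldots)$ with $w\neq1$
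cyclically reduced. In symbolic terms, it consists of finitely many
periodic words.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $L\in\Lambda_\CA$ be minimal, $Z\in L$ and $n\geq1$. Some word of
length $n$ occurs in $Z$ starting at two positions $i<j$. Let $W$ be
the biinfinite repetition of $z_i\ldots z_{j-1}$. Each subword of $W$
of length $n+1$ occurs in $z_i\ldots z_{j+n-1}$. So $W$ is reduced, and
the shifts of $W^{\pm1}$ form a rational lamination $L_n$ whose words
of length at most $n+1$ lie in $\LL(L)$. By compactness a subsequence
of $(L_n)$ converges. Its limit is contained in $L$, and equals $L$ by
minimality.

For the other assertion we use the example of \cite{chl1}. Take
distinct $a,b\in\CA$, and let $\LL$ be the laminary language formed by
the words $a^ib^j$ with $i,j\geq0$ and their inverses. A lamination at
distance at most $e^{-1}$ from $L(\LL)$ has a leaf containing $ab$, in
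which $b$ can only be followed by $b$. This leaf is not periodic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The action of $\Out(\FN)$}
\label{sec:action}

The action on algebraic laminations is defined by means of the
following classical fact.

\begin{lem}
\label{lem:extension}
Every $\alpha\in\Aut(\FN)$ extends uniquely to a homeomorphism of
$\Fbar$.
\end{lem}

\begin{proof}
As $\Fbar$ is the completion of $(\FN,d)$, it suffices to show that
every automorphism is uniformly continuous. Put
$\lambda=\max_{a\in\CA}|\alpha(a)|$ and fix $n$. Since $\alpha$ is
injective, there is an $m$ such that $|f|\geq m$ implies
$|\alpha(f)|\geq n+\lambda$. For such an $f$ and any letter $x$, right
multiplication by $\alpha(x)$ cancels at most $\lambda$ letters of
$\alpha(f)$, so $\alpha(fx)_n=\alpha(f)_n$. If $g\neq h$ and $g_m=h_m$,
then all vertices $f$ of $[g,h]$ satisfy $|f|\geq m$. Hence
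$\alpha(f)_n$ is constant along $[g,h]$, and $\alpha(g)_n=\alpha(h)_n$.
\end{proof}

The extensions preserve $\partial\FN$, respect composition, and satisfy
$\alpha(gP)=\alpha(g)\alpha(P)$ by continuity. So their diagonal action
on pairs gives an action of $\Aut(\FN)$ on $\Lambda^2(\FN)$. By uniform
continuity it is an action by homeomorphisms. Conjugation by $g$ acts
on $\partial\FN$ as left multiplication by $g$, since
$gX_ng\inv\to gX$. It therefore fixes every lamination, and the action
descends to $\Out(\FN)$. Applied to a change of basis, the lemma also
shows that the topological space $\Lambda^2(\FN)$ is independent of
$\CA$.

On the other two spaces, the action of the class
$\widehat\alpha\in\Out(\FN)$ is defined in \cite[\S8]{chl1} by
\begin{equation}
\label{eq:actions}
\widehat\alpha(L)=L\bigl(\alpha(\LL(L))\bigr),\qquad
\widehat\alpha(\LL)=\LL\bigl(L(\alpha(\LL))\bigr),
\end{equation}
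where $\alpha(\LL)=\{\alpha(w)\mid w\in\LL\}$. We need not know in
advance that these formulas define actions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:language}, \ref{prop:bijection} and
\ref{prop:isometry}, only equivariance remains. Let
$L^2\in\Lambda^2(\FN)$, $L=\rho(L^2)$ and $\LL=\LL(L)$, so that
$L^2=E(\LL)_\infty$. An automorphism $\alpha$ maps $E(\LL)$ onto
$E(\alpha(\LL))$. By Lemma~\ref{lem:extension} it commutes with taking
limit sets. Applying \eqref{eq:words} to the symmetric set
$\alpha(\LL)$, we get
\[
\alpha(L^2)=\alpha\bigl(E(\LL)_\infty\bigr)=E(\alpha(\LL))_\infty
=\rho\inv\bigl(L(\alpha(\LL))\bigr).
\]
So the symbolic lamination of $\alpha(L^2)$ is $\widehat\alpha(L)$, and
its language is $\widehat\alpha(\LL)$. Thus our bijections carry the
action on $\Lambda^2(\FN)$ to the maps \eqref{eq:actions}. In
particular these maps depend only on $\widehat\alpha$ and define
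actions of $\Out(\FN)$ by homeomorphisms.
\end{proof}

\begin{rem}
A second expression for $\widehat\alpha(\LL)$ is given in
\cite[\S8]{chl1}, and it can be recovered from the theorem. Let $C$ be
a cancellation bound for $\alpha$: whenever $1$ lies on $[g,h]$, the
words $\alpha(g)$ and $\alpha(h)$ share at most $C$ initial letters.
Such an integer exists because $\alpha\inv$ is uniformly continuous.
Let $\LL'$ consist of the subwords of the words $\alpha(w)$, $w\in\LL$,
that remain when $C$ letters are deleted at each end, together with the
empty word. Then $\widehat\alpha(\LL)=\LL'$.

Indeed, each word of the laminary language
$\widehat\alpha(\LL)\subset\LL(\alpha(\LL))$ extends within it by $C$
letters on each side, and so lies in $\LL'$. Conversely, given
$w\in\LL$, choose $(X,Y)\in L^2$ such that $[X,Y]$ passes through $1$
and $w$. By continuity and translation, the definition of $C$ shows
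that $1$ and $\alpha(w)$ are both within $C$ edges of the line
$[\alpha(X),\alpha(Y)]$. This line therefore contains all of
$[1,\alpha(w)]$ except at most $C$ edges at each end. Hence
$\LL'\subset\LL(\alpha(L^2))=\widehat\alpha(\LL)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{CHL-II}

\bibitem[BH]{bh}
M.~Bridson and A.~Haefliger,
{\em Metric spaces of non-positive curvature},
Springer, 1999.

\bibitem[Co]{cooper}
D.~Cooper,
Automorphisms of free groups have finitely generated fixed point sets,
{\em J. Algebra} 111 (1987), 453--456.

\bibitem[CHL-I]{chl1}
T.~Coulbois, A.~Hilion and M.~Lustig,
$\mathbb R$-trees and laminations for free groups I: Algebraic
laminations,
{\em J. London Math. Soc.} (2) 78 (2008), 723--736. Numbering as in
arXiv:math/0609416.

\bibitem[CHL-II]{chl2}
T.~Coulbois, A.~Hilion and M.~Lustig,
$\mathbb R$-trees and laminations for free groups II: The dual
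lamination of an $\mathbb R$-tree,
{\em J. London Math. Soc.} (2) 78 (2008), 737--754.

\bibitem[DKT]{dkt}
S.~Dowdall, I.~Kapovich and S.~J.~Taylor,
Cannon--Thurston maps for hyperbolic free group extensions,
arXiv:1506.06974.

\bibitem[Ka1]{kap1}
I.~Kapovich,
Currents on free groups,
in {\em Topological and asymptotic aspects of group theory},
Contemp. Math. 394, Amer. Math. Soc., 2006, 149--176.

\bibitem[Ka2]{kap2}
I.~Kapovich,
On the Hausdorff dimension and attracting laminations for fully
irreducible automorphisms of free groups,
{\em J. Groups Complex. Cryptol.} 18 (2026), no.~1; arXiv:2410.02058.

\bibitem[KL]{kl}
I.~Kapovich and M.~Lustig,
Intersection form, laminations and currents on free groups,
{\em Geom. Funct. Anal.} 19 (2010), 1426--1467; arXiv:0711.4337.

\bibitem[LM]{lm}
D.~Lind and B.~Marcus,
{\em An introduction to symbolic dynamics and coding},
Cambridge University Press, 1995.

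\bibitem[Mi]{mitra}
M.~Mitra,
Ending laminations for hyperbolic group extensions,
{\em Geom. Funct. Anal.} 7 (1997), 379--402.

\end{thebibliography}

\end{document}
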